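\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\newtheorem{rmq}{Remark}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{hyp}{Assumption}

\newcommand{\x}{\partial_x}
\newcommand{\y}{\partial_y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}

\title{The third order inequality for two kinetic models\\
\emph{via} velocity reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Monmarch\'e showed that, for the kinetic Fokker-Planck and telegraph processes, the squared $L^2$ distance to equilibrium satisfies a third order differential inequality, and deduced its exponential decay. We give one short proof for both processes. If $L$ is the generator and $S$ reverses the velocity, then $SL$ is symmetric. This turns the stationary bound $\|g\|\leq\kappa\|Lg\|$ into a Lyapunov functional made of $L$ and $S$ alone, with no parameter to tune. The hypotheses are weaker than the original ones and the rate is given in closed form.
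\end{abstract}

\tableofcontents

\section{Introduction}

A kinetic sampler moves a position by means of a velocity, and only the velocity receives noise. The dissipation of the squared $L^2$ distance to equilibrium $F_t$ therefore vanishes on functions of the position, and no inequality $F_t'\leq-\lambda F_t$ can hold in general. Monmarch\'e \cite{M} found a substitute of order three for two such processes. His proof expands $F_t'''$ and the derivative of the $L^2$ norm of the spatial gradient in Lie brackets. It then bounds a combination of them with several free parameters, and adjusts these by continuity until two polynomials share a root. Each process needs its own computation.

\bigskip

The exponential decay itself has three well-known kinds of proof. The first twists the $H^1$ norm and commutes the generator with derivatives (\cite{Villani}, \cite{Baudoin}, \cite{M2}). It is quick for the diffusion when the potential has a bounded Hessian. The second adds to the $L^2$ norm a small multiple of a corrector, built from the resolvent of the overdamped generator (\cite{Herau}, \cite{DMS}, and \cite{ADNR} for jump processes). The most economical version we know is that of Fan, Li and Lu \cite{FLL}. The third averages in time and uses a space-time Poincar\'e inequality (\cite{AAMN}, \cite{CLW}).

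An easier, stationary problem is to bound $L^{-1}$ on centred functions, where $L$ is the generator. Bernard, Fathi, Levitt and Stoltz \cite{BFLS} solve it with Schur complements. Such a bound is also called a singular value gap; see \cite{Chatterjee}, \cite{Xu}, and \cite{EL} for its relation to relaxation times. It does not imply the decay of $F_t$ in general, as the uniform rotation of a circle shows.

\bigskip

The point of this note is that for kinetic processes it does, by a few lines of algebra (Lemma~\ref{lemN}). The reason is that these processes are reversible up to the sign of the velocity. We then need no corrector, no small parameter, no time average and no evolution equation for a spatial derivative. The only estimate left is the stationary one, which we prove by testing against functions linear in the velocity (Lemma~\ref{lemStat}).

Several ingredients are borrowed. The symmetry is classical and is used in \cite{BFLS}. The indefinite form attached to it appears in the spectral theory of kinetic operators \cite{HHS} and of damped vibrations \cite{JTW}. Lemma~\ref{lemStat} is, up to constants, a known type of estimate \cite{BFLS}. Its test functions and their bounds are those behind the correctors of \cite{Herau}, \cite{DMS}, \cite{FLL}, and the use of a primitive in dimension one can be found in \cite{AESW}. For the telegraph process, our functional reduces to the usual perturbed energy of a damped wave equation. What is new, to our knowledge, is its expression through the generator and the reversal alone, which applies equally to the diffusion.

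\subsection*{The models}

The position is $x\in\R$, the velocity is $y$, and $Sg(x,y)=g(x,-y)$. In both models the invariant probability is a product $\mu=\mu_1\otimes\mu_2$, with $\mu_1\propto e^{-U(x)}dx$.

For the kinetic Fokker-Planck (kFP) process, $\mu_2$ is the standard Gaussian law and
\begin{equation}\label{kFP}
 Lg=y\x g-U'(x)\y g+\gamma(\y^2g-y\y g).
\end{equation}
The friction $\gamma>0$ is a constant, equal to $1$ in \cite{M}.

For the telegraph process, $\mu_2$ is uniform on $\{\pm1\}$ and
\begin{equation}\label{tele}
 Lg=y\x g+a(x,y)(Sg-g).
\end{equation}
Here $U'=a(\cdot,1)-a(\cdot,-1)$, and $\gamma$ denotes the function $a(\cdot,1)+a(\cdot,-1)$.

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and norm of the real space $L^2(\mu)$, $(P_t)$ for the semigroup and $D(L)$ for the domain of its generator. A function $g$ is centred if $\mu g=0$. By invariance, $Lg$ is always centred.

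\subsection*{Main result}

Let $f\in D(L^3)$; this covers the $L$-stable core on which \cite{M} works. Put $f_t=P_tf-\mu f$ and $F_t=\|f_t\|^2$. Theorems~\ref{thmFP} and~\ref{thmT} below give an explicit $\lambda>0$, independent of $f$, with the following property. For any $\eta>0$ and $\nu_*\in\R$ such that $\mathrm{Re}(\eta-\sqrt{-\nu_*})>0$, there is an explicit function $\nu_t\geq\nu_*$ for which
\begin{equation}\label{ordre3}
 (\partial_t+\lambda)\Big[(\partial_t+\eta)^2+\nu_t\Big]F_t\leq0 .
\end{equation}
This means that $W_t=[(\partial_t+\eta)^2+\nu_t]F_t$ is $C^1$ and $W_t'\leq-\lambda W_t$. One may take for instance $\eta=\lambda$ and $\nu_*=0$. The consequences of \eqref{ordre3} are as follows. Our three theorems carry the same numbers as their counterparts in \cite{M}.

\begin{thm}\label{thmODE}
Let $F\geq0$ be a $C^2$ function satisfying \eqref{ordre3} with $\nu_t\geq\nu_*$. Let $\phi$ solve
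\[(\partial_t+\lambda)\big[(\partial_t+\eta)^2+\nu_*\big]\phi_t=0,\qquad
\phi_0=F_0,\quad\phi_0'=F_0',\quad\phi_0''=F_0''+(\nu_0-\nu_*)F_0 .\]
\begin{itemize}
\item If $\nu_*\leq0$, then $F_t\leq\phi_t$.
\item If $\nu_*>0$, then $F_t\leq\phi_t+e^{-\eta t}\sup_{s\leq t}e^{\eta s}(\phi_s-F_s)$, and every closed interval on which $F>\phi$ has length less than $\pi/\sqrt{\nu_*}$.
\end{itemize}
In both cases $\limsup_{t\to\infty}\frac1t\ln F_t\leq-\rho$, where $\rho=\min\big(\lambda,\mathrm{Re}(\eta-\sqrt{-\nu_*})\big)$.
\end{thm}

\begin{rmq}
\begin{itemize}
\item The length is printed as $\pi/\nu_*$ in \cite{M}. This is a misprint for $\pi/\sqrt{\nu_*}$, the half-period of the equation $h''+\nu_*h=0$ with which the comparison is made there.
\item As in \cite{M}, $\nu_t$ is a quadratic form in $f_t$ divided by $F_t$, but the form is different. Ours involves $Lf_t$ and $L^2f_t$, where that of \cite{M} involves $\x f_t$. The same goes for $\phi''_0$.
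\item Since all admissible $\eta$ and $\nu_*$ are allowed, \eqref{ordre3} does not by itself single out a frequency of oscillation of $F$.
\end{itemize}
\end{rmq}

\begin{proof}
By Gronwall's lemma and the choice of $\phi_0''$,
\[\big[(\partial_t+\eta)^2+\nu_*\big]F_t\leq W_t\leq W_0e^{-\lambda t}=\big[(\partial_t+\eta)^2+\nu_*\big]\phi_t .\]
So $h_t=e^{\eta t}(F_t-\phi_t)$ satisfies $q:=h''+\nu_*h\leq0$ and $h_0=h_0'=0$. Hence
\[h_t=\int_0^t\sigma(t-s)\,q_s\,ds,\qquad\text{where }\ \sigma''+\nu_*\sigma=0,\quad\sigma(0)=0,\quad\sigma'(0)=1 .\]
If $\nu_*\leq0$, then $\sigma\geq0$ on $\R_+$ and $h\leq0$. If $\nu_*>0$, put $T=\pi/\sqrt{\nu_*}$. Then $\sigma\geq0$ on $[0,T]$ and $\sigma(\cdot-T)=-\sigma$. Thus $h\leq0$ on $[0,T]$, and for $t\geq T$
\[h_t+h_{t-T}=\int_{t-T}^t\sigma(t-s)\,q_s\,ds\leq0 .\]
This gives both claims of the second item. As $F\geq0$, it also gives $F_t\leq\phi_t+e^{-\eta T}\phi_{t-T}$. The last assertion follows in both cases from $\phi_t=O(t^2e^{-\rho t})$.
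\end{proof}

Section~\ref{secIneq} proves \eqref{ordre3}, and Section~\ref{secNum} compares the rate with earlier ones. The appendix contains the integrations by parts and the proof of a corollary on the operator norm.

\section{Third order inequality}\label{secIneq}

The two models are treated together until the computation of one constant. Throughout, $U$ and $\gamma$ are smooth, $\gamma$ is bounded, $\gamma_*:=\inf\gamma>0$, and $\mu_1$ satisfies the Poincar\'e inequality
\begin{equation}\label{poincare}
 c_U\|h-\mu_1h\|^2\leq\|h'\|^2
\end{equation}
for some $c_U>0$ and all smooth bounded $h=h(x)$. We use it in dual form. Let $\x^*=U'-\x$, let $w\in C_c^\infty(\R)$, and let $h$ be the centred primitive of $w$. Then $\|w\|^2=\la h,\x^*w\ra\leq c_U^{-1/2}\|w\|\|\x^*w\|$, that is,
\begin{equation}\label{dual}
 \|w\|\leq c_U^{-1/2}\|\x^*w\| .
\end{equation}
We split a function orthogonally as $g=g_V+g_\perp$, with $g_V(x)=\int g(x,y)\mu_2(dy)$. The next lemma contains all that we use about $L$. It is checked by integration by parts in the appendix.

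\begin{lem}\label{lemIPP}
Let $g,h\in D(L)$, $w\in C_c^\infty(\R)$ and $r_w=(y^2-1)w'(x)+\gamma yw(x)$. Then
\begin{align}
 \la Sg,Lh\ra&=\la SLg,h\ra,\label{sym}\\
 -\la Lg,g\ra&\geq\gamma_*\|g_\perp\|^2,\label{diss}\\
 \la g,\x^*w\ra&=\la Lg,yw\ra+\la g_\perp,r_w\ra.\label{test}
\end{align}
\end{lem}

We begin with the stationary estimate.

\begin{lem}\label{lemStat}
Suppose that $\|r_w\|\leq b\|\x^*w\|$ for all $w\in C_c^\infty(\R)$. Then, with $\kappa=\frac2{\sqrt{c_U}}+\frac{1+b^2}{\gamma_*}$,
\begin{equation}\label{gap}
 \|g\|\leq\kappa\|Lg\|\qquad\text{for every centred }g\in D(L).
\end{equation}
\end{lem}

\begin{proof}
Every centred $u\in C_c^\infty(\R)$ equals $\x^*w$ for $w(x)=e^{U(x)}\int_x^\infty ue^{-U}$, which has compact support. Such $u$ are dense among the centred functions of $L^2(\mu_1)$, and $g_V$ is centred. So \eqref{test} and \eqref{dual} give
\[\|g_V\|\leq c_U^{-1/2}\|Lg\|+b\|g_\perp\| .\]
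By \eqref{diss}, $\|g_\perp\|^2\leq\|g\|\|Lg\|/\gamma_*$. The triangle inequality in $\R^2$ and then $\sqrt{st}\leq(s+t)/2$ yield
\[\|g\|\leq\frac{\|Lg\|}{\sqrt{c_U}}+\sqrt{1+b^2}\,\|g_\perp\|
\leq\frac{\|Lg\|}{\sqrt{c_U}}+\frac{1+b^2}{2\gamma_*}\|Lg\|+\frac12\|g\| .\qedhere\]
\end{proof}

For a reversible process, the derivative of $\frac12\la g_t,Lg_t\ra$ along the semigroup is $\|Lg_t\|^2$. By \eqref{sym}, this remains true here once $S$ is inserted, up to an error which only sees $(Lg_t)_\perp$. That is exactly the part which the dissipation of $\|Lg_t\|^2$ controls. We therefore set
\[N(g)=\frac1{\gamma_*}\|Lg\|^2-\frac12\la Sg,Lg\ra .\]

\begin{lem}\label{lemN}
Assume \eqref{gap} and define $\lambda$ by $\frac1\lambda=\frac1{\gamma_*}+\frac\kappa2$. For centred $g\in D(L^2)$ and $g_t=P_tg$,
\[\frac1{2\gamma_*}\|Lg\|^2\leq N(g)\leq\frac1\lambda\|Lg\|^2,\qquad
\frac d{dt}N(g_t)\leq-\|Lg_t\|^2\leq-\lambda N(g_t).\]
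\end{lem}

\begin{proof}
The upper bound on $N$ follows from \eqref{gap} and the Cauchy-Schwarz inequality. For the lower bound, use \eqref{diss} and $\|g-Sg\|\leq2\|g_\perp\|$:
\[-\la Sg,Lg\ra=-\la g,Lg\ra+\la g-Sg,Lg\ra\geq\gamma_*\|g_\perp\|^2-2\|g_\perp\|\|Lg\|\geq-\frac1{\gamma_*}\|Lg\|^2 .\]
Now let $h=Lg_t$. Both $g_t$ and $h$ are $C^1$ in $t$ with values in $L^2(\mu)$. By \eqref{diss} and \eqref{sym},
\begin{align*}
 \frac d{dt}\,\frac1{\gamma_*}\|Lg_t\|^2&=\frac2{\gamma_*}\la Lh,h\ra\leq-2\|h_\perp\|^2,\\
 \frac d{dt}\,\frac12\la Sg_t,Lg_t\ra&=\la Sh,h\ra\geq\|h_V\|^2-\|h_\perp\|^2 .
\end{align*}
Subtracting, we get $\frac d{dt}N(g_t)\leq-\|h\|^2$.
\end{proof}

The third order inequality is this lemma applied to the time derivative of $f_t$.

\begin{lem}\label{lem3}
Assume \eqref{gap} and let $\lambda$ be as in Lemma~\ref{lemN}. Let $f\in D(L^3)$, $\eta>0$ and $\nu_*>-\eta^2$. Then \eqref{ordre3} holds with
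\begin{equation}\label{nu}
 \nu_t=\frac{C\,N(Lf_t)-(\partial_t+\eta)^2F_t}{F_t}\geq\nu_*,\qquad C=2\gamma_*\kappa^2\big(4+(\eta^2+\nu_*)\kappa^2\big),
\end{equation}
where we set $\nu_t=\nu_*$ if $F_t=0$.
\end{lem}

\begin{proof}
By \eqref{gap}, $\|f_t\|\leq\kappa\|Lf_t\|\leq\kappa^2\|L^2f_t\|$. Since $F_t'\leq0$,
\[\big[(\partial_t+\eta)^2+\nu_*\big]F_t\leq2\|Lf_t\|^2+2\la L^2f_t,f_t\ra+(\eta^2+\nu_*)\|f_t\|^2\leq\frac C{2\gamma_*}\|L^2f_t\|^2\leq C\,N(Lf_t).\]
Thus $\nu_t\geq\nu_*$. Moreover $W_t=C\,N(Lf_t)$, both sides being zero if $f_t=0$. Lemma~\ref{lemN} with $g=Lf$ gives $W_t'\leq-\lambda W_t$.
\end{proof}

For $\eta>0$, the condition $\nu_*>-\eta^2$ is the same as $\mathrm{Re}(\eta-\sqrt{-\nu_*})>0$. It only remains to find $b$.

\subsection{The kinetic Fokker-Planck process}

\begin{hyp}\label{hypFP}
$U$ is smooth, \eqref{poincare} holds, and $U''\geq-M$ for some $M\geq0$.
\end{hyp}

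Assumption~1 of \cite{M} also requires an upper bound on $U''$.

\begin{thm}\label{thmFP}
Let $L$ be given by \eqref{kFP}, under Assumption~\ref{hypFP}. For all $f\in D(L^3)$, $\eta>0$ and $\nu_*>-\eta^2$, inequality \eqref{ordre3} holds with $\nu_t\geq\nu_*$ given by \eqref{nu} and
\[\lambda=\frac{2\gamma}{5+2\gamma/\sqrt{c_U}+(2M+\gamma^2)/c_U}.\]
\end{thm}

\begin{proof}
An integration by parts gives $\|\x^*w\|^2=\|w'\|^2+\la U''w,w\ra$. The functions $y^2-1$ and $y$ are orthogonal in $L^2(\mu_2)$, with squared norms $2$ and $1$. Therefore
\[\|r_w\|^2=2\|w'\|^2+\gamma^2\|w\|^2\leq2\|\x^*w\|^2+(2M+\gamma^2)\|w\|^2 .\]
By \eqref{dual}, Lemmas~\ref{lemStat} and~\ref{lem3} apply with $b^2=2+(2M+\gamma^2)/c_U$.
\end{proof}

\subsection{The telegraph process}

\begin{hyp}\label{hypT}
The rates $a(\cdot,\pm1)$ are non-negative, smooth and bounded, $\gamma_*>0$, and \eqref{poincare} holds.
\end{hyp}

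Assumption~2 of \cite{M}, in force there for this model, also requires bounded derivatives of the rates. Our $\gamma_*$ is the constant $a_*$ of that paper.

\begin{thm}\label{thmT}
Let $L$ be given by \eqref{tele}, under Assumption~\ref{hypT}. For all $f\in D(L^3)$, $\eta>0$ and $\nu_*>-\eta^2$, inequality \eqref{ordre3} holds with $\nu_t\geq\nu_*$ given by \eqref{nu} and
\[\lambda=\frac{2\gamma_*}{3+2\gamma_*/\sqrt{c_U}+\|\gamma\|_\infty^2/c_U}.\]
\end{thm}

\begin{proof}
Here $y^2=1$, so $r_w=\gamma yw$. By \eqref{dual}, Lemmas~\ref{lemStat} and~\ref{lem3} apply with $b^2=\|\gamma\|_\infty^2/c_U$.
\end{proof}

\section{Numerical comparison}\label{secNum}

The bound of Theorem~\ref{thmODE} involves derivatives of $f$ through $\phi_0''$. Lemma~\ref{lemN} also gives a bound on the operator norm, which can be compared directly with those of $L^2$ hypocoercivity.

\begin{cor}\label{cor}
In the setting of Theorem~\ref{thmFP} or~\ref{thmT}, $F_t\leq e^{1-\lambda t}F_0$ for all $f\in L^2(\mu)$ and $t\geq0$.
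\end{cor}

For the kFP process, the best rate for $F_t$ obtained in \cite{FLL} is, in our notation,
\[\frac{2\gamma}{6+\big(2+\sqrt{2+2M/c_U}\big)\,2\gamma/\sqrt{c_U}+(2M+\gamma^2)/c_U}.\]
It has the same order of magnitude as our $\lambda$ and is always smaller. For $U(x)=x^2/2$ and $\gamma=1$ the values are:

\begin{center}
\begin{tabular}{c|c|c|c}
\cite{M} (numerical optimisation) & \cite{FLL} & Theorem~\ref{thmFP} & exact rate \cite{GM}\\
\hline
$0.07$ & $0.14$ & $0.25$ & $1$
\end{tabular}
\end{center}

Like \cite{M}, we have worked in dimension one, whereas \cite{FLL} covers all dimensions. The dimension plays no part in Lemmas~\ref{lemN} and~\ref{lem3}, which rest on \eqref{sym}, \eqref{diss} and \eqref{gap} only.

\section{Appendix}

\underline{Proof of Lemma~\ref{lemIPP}:}
\begin{proof}
The space $C_c^\infty$ is a core for $L$. For the kFP process with a smooth potential this is a standard fact (\cite[Section 5.2]{HN}; see also \cite{GS}). For the telegraph process, $|U'|\leq\gamma$ is bounded, so the shifts $g(x+ty,y)$ form a strongly continuous group on $L^2(\mu)$. This group preserves $C_c^\infty$, which is therefore a core for its generator $y\x$, and $L-y\x$ is bounded. The three formulas are continuous for the graph norm, so we may take $g,h\in C_c^\infty$.

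Both generators have the form
\[L=-\gamma D^*D+D^*\x-\x^*D,\]
where $D$ acts on the velocity only and $D^*$ is its formal adjoint. For \eqref{kFP}, take $D=\y$, so that $D^*=y-\y$. For \eqref{tele}, write $g=p(x)+yq(x)$ and take $Dg=q$, so that $D^*g=yp$. Indeed $2a=\gamma+yU'$, whence
\[Lg=yp'+q'-2ayq=-\gamma yq+yp'-\x^*q .\]

It follows that $-\la Lg,g\ra=\la\gamma Dg,Dg\ra$. We have $\|Dg\|\geq\|g_\perp\|$, by the Gaussian Poincar\'e inequality in the first model and with equality in the second. This proves \eqref{diss}.

The reversal $S$ anticommutes with $D$ and $D^*$, and commutes with $\gamma$, $\x$ and $\x^*$. Hence
\[SLS=-\gamma D^*D-D^*\x+\x^*D\]
is the formal adjoint of $L$, which proves \eqref{sym}.

Finally, $Dy=1$, $D^*1=y$ and $D^*y=y^2-1$ in both models, so $SLS(yw)=\x^*w-r_w$. Pair this with the compactly supported function $g$. Since $(r_w)_V=0$, we obtain \eqref{test}.
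\end{proof}

\underline{Proof of Corollary~\ref{cor}:}
\begin{proof}
First let $f=Lg$ with $g\in D(L^2)$ centred. As $F$ is non-increasing, the claim holds for $t\leq1/\lambda$. For later times, Lemma~\ref{lemN} gives
\[\frac1\lambda F_{t+1/\lambda}\leq\int_t^{t+1/\lambda}F_s\,ds\leq N(g_t)\leq e^{-\lambda t}N(g)\leq\frac1\lambda e^{-\lambda t}F_0 .\]
It remains to see that such $f$ are dense among centred functions. Let $h$ be centred and orthogonal to all of them. Then $\la h,P_tg\ra=\la h,g\ra$ for $g\in D(L^2)$, hence by density for $g=h$. Since $P_t$ is a contraction, this forces $P_th=h$. So $Lh=0$, and $h=0$ by \eqref{gap}.
\end{proof}

\end{document}
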